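\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Alg}{\mathfrak{A}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Fo}{\mathcal{F}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\Sp}{\operatorname{sp}}
\newcommand{\spr}{\operatorname{spr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title{The Radical of an Analytic Crossed Product by a Flow}
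\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An action of a locally compact abelian group $G$ on a $C^*$-algebra $A$,
together with a subsemigroup $P$ of $G$, determines a non-self-adjoint
subalgebra $A\rtimes P$ of the crossed product. The problem of finding its
Jacobson radical goes back to Arveson and Josephson, and it was solved by
Donsig, Katavolos, and Manoussos for commutative $A$ and $P=\Z_+^d$. We solve
it in continuous time and for arbitrary coefficients. For any flow on any
$C^*$-algebra, $A\rtimes\R_+$ is semisimple exactly when $A$ has no nonzero
wandering ideal, and its radical is $W\rtimes\R_+$, where $W$ is the ideal
determined by the Birkhoff center of $\Prim A$. We obtain corresponding
results for all open generating subsemigroups when $G$ is discrete or $A$ is
commutative. For $G=\R^2$ and noncommutative $A$ the dynamics on $\Prim A$ no
longer decide the matter: the algebra can be radical even though $A$ is
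simple. We give a different criterion, which is necessary and sufficient for
every compactly generated $G$ and which identifies the radical for every
convex cone in $\R^d$.
\end{abstract}

\maketitle

\section{Introduction}

A dynamical system gives rise to two operator algebras. One is the crossed
product, in which time runs in both directions. The other is the analytic
crossed product, introduced by Arveson \cite{Arv}, in which time runs only
forward. The second algebra remembers more of the dynamics than the first.
Since it is not self-adjoint it may also have a radical, and one expects the
radical to come from the part of the system that never returns.

The question of whether these algebras are semisimple was raised in 1969 by
Arveson and Josephson \cite{AJ}. Muhly \cite{Muh} gave conditions under which
they are, and he showed that a wandering open set produces a nonzero radical.
Peters \cite{Pet} placed the problem in the setting of semicrossed products.
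Mastrangelo, Muhly, and Solel \cite{MMS}, using an idea of Donsig \cite{Don},
located the radical for free actions. Finally, Donsig, Katavolos, and
Manoussos \cite{DKM} determined the radical of $C_0(X)\rtimes\Z_+^d$ for
metrizable $X$. When $d=1$ it consists of the elements with no constant term
whose Fourier coefficients vanish at the recurrent points.

The proof in \cite{DKM} depends on having discrete time and commutative
coefficients. It begins with a Fourier coefficient of an element of the
radical, and from this it builds a series whose powers have coefficients that
are sums of nonnegative functions. A single summand then bounds the spectral
radius from below. For a flow there are no Fourier coefficients with which to
begin, and in a noncommutative algebra the summands may cancel.

Two flows indicate what the answer in continuous time should be. If $\R$ acts
on a point, then the analytic crossed product consists of the functions
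analytic in a half-plane, continuous on its closure, and vanishing at
infinity. This algebra is semisimple. If $\R$ acts on itself by translation,
then one obtains the compact operators in the Volterra nest algebra, and all
of these are quasinilpotent. The first flow is recurrent, while in the second
every bounded open set wanders.

We shall prove that this distinction accounts for the radical of every flow
$\alpha$ on every $C^*$-algebra $A$. Call an ideal $J$ wandering if
$J\cap\alpha_t(J)=0$ for all large $t$. Then $A\rtimes\R_+$ is semisimple if
and only if it is semiprime, and this happens if and only if $A$ has no
nonzero wandering ideal. In general
$$\Rad(A\rtimes\R_+)=W\rtimes\R_+,$$
where $W$ is the smallest invariant ideal for which $A/W$ has no nonzero
wandering ideal. When $A$ is separable, $W$ is the intersection of the
recurrent primitive ideals. We also determine the radical for an arbitrary
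open generating subsemigroup $P$ of a locally compact abelian group $G$,
provided that $G$ is discrete or $A$ is commutative.

Our method is to replace the construction of a particular element by the
identity
\begin{equation}\label{identity}
\sup\{\|xyx\| : y\in\Alg,\ \|y\|\le1\}=\|x\|^2
\qquad\text{for all }x\in\Alg .
\end{equation}
A Banach algebra $\Alg$ satisfying (\ref{identity}) is semisimple. If
(\ref{identity}) fails for $\Alg=A\rtimes P$, then functional calculus
produces a nonzero ideal of the $C^*$-algebra $A\rtimes G$ of a kind that we
call transient. When $G$ is compactly generated, such ideals turn out to be
precisely the obstruction to semisimplicity. The remaining task is to pass
from a transient ideal of $A\rtimes G$ to a wandering ideal of $A$. For flows
this uses the fact that projective representations of $\R$ lift to unitary
representations. For $\R^2$ the passage is impossible, and the Weyl relations
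give a simple $A$ for which $A\rtimes\R_+^2$ is radical.

Three further lines of work are close to ours. Davidson and Katsoulis
\cite{DK} characterized semisimplicity for the algebras of free semigroup
actions on locally compact spaces. Wiart \cite{Wia} computed the radical for
several classes of actions of discrete semigroups by endomorphisms of simple
$C^*$-algebras. Katsoulis and Ramsey \cite{KR1,KR2} studied semisimplicity for
crossed products of operator algebras, and they related analytic crossed
products by ordered locally compact groups to such crossed products by means
of Takai duality. We know of no earlier description of the radical for
general flows, even on a commutative algebra. On the other hand, we consider
only actions by automorphisms, so the results of \cite{DKM,DK,Wia} on
noninvertible systems are not contained in ours.

We fix notation in \S\ref{prelim-sec}. Transient ideals are introduced in
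\S\ref{transient-sec}, where we show that their absence implies
semisimplicity. In \S\ref{criterion-sec} we prove the converse for compactly
generated groups, find the radical for convex cones, and give the example
over $\R^2$. The relation between transient and wandering ideals is the
subject of \S\ref{wandering-sec}, and in \S\ref{radical-sec} we use it to
describe the radical in terms of the dynamics on $\Prim A$.

\medskip

\noindent\textbf{Notation and Conventions:} All algebras are complex. Ideals
of $C^*$-algebras are closed and two-sided, and nothing is assumed to be
separable unless we say so. We write $\spr(x)$ for the spectral radius of $x$,
and $(b-\epsilon)_+$ for the positive part of $b-\epsilon$. An algebra is
semiprime if it has no nonzero nilpotent ideal, in which case it has no
nonzero nilpotent right ideal either. The radical of a Banach algebra is
closed and is the largest ideal consisting of quasinilpotent elements. The
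quotient by it is semiprime, and surjective homomorphisms carry radicals into
radicals.

\section{Preliminaries}\label{prelim-sec}

Throughout, $G$ is a locally compact abelian group, written additively, with
dual group $\Gamma$. The letter $P$ denotes an open subsemigroup of $G$ with
$P-P=G$. We direct $P$ by declaring the elements of $t+P$ to be larger than
$t$. The open sets $P-t$, for $t\in P$, increase with $t$ and cover $G$.
Consequently
\begin{equation}\label{absorb}
\text{for each compact $K\subseteq G$ there is $t\in P$ with
$t+K\subseteq P$.}
\end{equation}

\subsection{Spectral subspaces}

Let $\sigma$ be a strongly continuous action of $\Gamma$ on a $C^*$-algebra
$B$. The Fourier algebra $\Fo(G)$ consists of the functions
$g(t)=\int_\Gamma\varphi(\theta)\theta(t)\,d\theta$ with
$\varphi\in L^1(\Gamma)$, normed by $\|g\|_\Fo:=\|\varphi\|_1$. It acts on $B$
by
$$g\cdot b:=\int_\Gamma\varphi(\theta)\sigma_\theta(b)\,d\theta .$$
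The \emph{Arveson spectrum} $\Sp(b)\subseteq G$ is the common zero set of the
functions $g$ with $g\cdot b=0$. We write $B_c$ for the set of elements with
compact Arveson spectrum. For an open set $S\subseteq G$ we let $B_S$ be the
closure of $\{b\in B_c:\Sp(b)\subseteq S\}$. This is a $\sigma$-invariant
subspace.

We use the following facts freely; see \cite{Arv2} and
\cite[Chapter~8]{Ped}. One has $\Sp(g\cdot b)\subseteq\supp g\cap\Sp(b)$, and
every $b$ is a limit of elements $g\cdot b$ with $g$ compactly supported. If
$b\in B_c$ and $g=1$ near $\Sp(b)$, then $g\cdot b=b$. The set $B_c$ is a
dense $*$-subalgebra on which $\Sp(b^*)=-\Sp(b)$ and
$\Sp(bc)\subseteq\Sp(b)+\Sp(c)$.

\subsection{Analytic crossed products}

Let $\alpha$ be a strongly continuous action of $G$ on a $C^*$-algebra $A$.
We regard $f\in C_c(G,A)$ as the element $\int f(t)u_t\,dt$ of $A\rtimes G$,
where $u_tau_t^*=\alpha_t(a)$. The dual action is given by
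$\sigma_\theta(f)(t)=\theta(t)f(t)$, and $G$ acts on $\Prim A$ by
$t\cdot p:=\alpha_t(p)$.

\begin{definition}
For an ideal $J$ of $A$ and an open set $S\subseteq G$, let $J\rtimes S$ be
the closure of $C_c(S,J)$ in $A\rtimes G$. The Banach algebra $A\rtimes P$ is
the \emph{analytic crossed product}. We write $A\rtimes\R_+$ for
$A\rtimes(0,\infty)$.
\end{definition}

The space $J\rtimes S$ is the closed span of the functions
$h\otimes a:t\mapsto h(t)a$ with $h\in C_c(S)$ and $a\in J$. If $S\subseteq P$
and $S+P\subseteq S$, then $J\rtimes S$ is a right ideal of $A\rtimes P$, and
it is an ideal when $J$ is invariant. If $B=A\rtimes G$ and $f\in C_c(G,A)$,
then $g\cdot f$ is the pointwise product, and it follows that
$B_S=A\rtimes S$. Since the boundary of a convex cone in $\R^d$ is a null set,
passing from a closed cone to its interior does not change the algebra.

We need two results from duality theory. The first is Takai's theorem
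\cite[Chapter~7]{Wil}: there is an isomorphism
$(A\rtimes G)\rtimes_\sigma\Gamma\cong A\otimes\K(L^2(G))$ under which the
second dual action becomes the tensor product of $\alpha$ with conjugation by
translations. The second is that the $\sigma$-invariant ideals of $A\rtimes G$
are exactly the ideals $J\rtimes G$ with $J$ invariant \cite{GL}.

\begin{lemma}\label{quotient}
If $J$ is an invariant ideal of $A$, then the natural map
$A\rtimes P\to(A/J)\rtimes P$ is surjective and has kernel $J\rtimes P$.
\end{lemma}

\begin{proof}
We have $(A\rtimes G)/(J\rtimes G)=(A/J)\rtimes G$. If $\{e_i\}$ is an
approximate unit of $J$, then $e_iz\to z$ for $z\in J\rtimes G$, and hence
$\|x+J\rtimes G\|=\lim_i\|x-e_ix\|$ for every $x$. When $x\in A\rtimes P$ we
have $e_ix\in J\rtimes P$. Thus the induced map on
$(A\rtimes P)/(J\rtimes P)$ is isometric, and its range is dense in
$(A/J)\rtimes P$.
\end{proof}

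\section{Transient Ideals and a Norm Identity}\label{transient-sec}

In this section $\sigma$ is any strongly continuous action of $\Gamma$ on a
$C^*$-algebra $B$. We extend it to the unitization $B^\sim$.

\begin{definition}
For $b,c\in B^\sim$ and $t\in P$ set
$$N_t(b,c):=\sup\{\|byc\|:y\in B_{t+P},\ \|y\|\le1\},\qquad
N(b,c):=\inf_{t\in P}N_t(b,c).$$
An ideal $I$ of $B$ is \emph{transient} if $N(b,c)=0$ for all $b,c\in I$.
\end{definition}

Since $N_t$ decreases with $t$, the function $N$ is a seminorm in each
variable. It satisfies $N(b,c)\le\|b\|\|c\|$, and so it is continuous.

\begin{lemma}\label{submult}
For $b_1,b_2,c_1,c_2\in B^\sim$ we have
$$N(b_1b_2,c_2c_1)\le N(b_1,c_1)\,N(b_2,c_2).$$
In particular, if $b,c\in B$ generate the same ideal and $N(b,c)=0$, then that
ideal is transient.
\end{lemma}

\begin{proof}
By continuity we may suppose that $b_2$ and $c_2$ have compact Arveson
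spectra. Given $t\in P$, use (\ref{absorb}) to choose $s\in t+P$ with
$s+\Sp(b_2)+\Sp(c_2)\subseteq t+P$. If $y$ is in the unit ball of $B_{s+P}$,
then $b_2yc_2$ lies in $B_{t+P}$ and has norm at most $N_t(b_2,c_2)$. Hence
$N_s(b_1b_2,c_2c_1)\le N_t(b_1,c_1)N_t(b_2,c_2)$, and the inequality follows.
It shows that the relation $N(b,c)=0$ survives multiplication of either
variable on either side, which gives the last assertion.
\end{proof}

\begin{proposition}\label{norm-prop}
If $B$ has no nonzero transient ideal, then $N(x,x)=\|x\|^2$ for all $x\in B$.
\end{proposition}

\begin{proof}
Suppose that $\|x\|=1$ and $\kappa:=N(x,x)<1$. Put $h:=x^*x$ and $k:=xx^*$.
Lemma~\ref{submult} gives $N(h,k)\le\kappa$, and then $N(h^n,k^n)\le\kappa^n$
for all $n$. Choose $\delta\in(0,1)$ with $\delta^2>\kappa$. There are
continuous functions $f_n$ on $[0,1]$ with $(r-\delta)_+=f_n(r)r^n$ and
$\|f_n\|_\infty\le\delta^{-n}$. Therefore
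$$N\big((h-\delta)_+,(k-\delta)_+\big)\le\delta^{-2n}\kappa^n
\qquad\text{for all }n,$$
and the left side is zero. Each of $(h-\delta)_+$ and $(k-\delta)_+$ generates
the smallest ideal $I$ for which $\|x+I\|\le\delta$. This ideal is nonzero,
and it is transient by Lemma~\ref{submult}.
\end{proof}

Inequalities of the type (\ref{identity}) originate in Mathieu's work on
ultraprime algebras \cite{Mat}. The next lemma converts (\ref{identity}) into
semisimplicity by a doubling argument of the kind used in the rescaling
lemmas of Zalcman \cite{Zal} and Brody \cite{Bro}.

\begin{lemma}\label{doubling}
A Banach algebra $\Alg$ that satisfies \textnormal{(\ref{identity})} is
semisimple.
\end{lemma}

\begin{proof}
Let $R:=\Rad\Alg$, and for $x\in R$ put $q(x):=(1-x)^{-1}-1\in R$. The map $q$
is continuous, and $z\mapsto q(x+zy)$ is entire for all $x,y\in R$.

Fix $x\in R$, write $q:=q(x)$, and suppose that $M:=\|q\|\ge10$. Two
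applications of (\ref{identity}) give $y_1,y_2$ in the unit ball of $\Alg$
with $\|(qy_1q)y_2(qy_1q)\|\ge M^4/2$. Then $y:=M^{-2}y_1qy_2qy_1$ is in the
unit ball of $R$ and $\|qyq\|\ge M^2/2$. The derivative of $q(x+zy)$ at $z=0$
is $(1+q)y(1+q)$, and its norm is at least $M^2/2-2M-1\ge M^2/4$. Cauchy's
estimate on the circle $|z|=8/M$ now yields $x'\in R$ with
$$\|x'-x\|\le8/M\qquad\text{and}\qquad\|q(x')\|\ge2M .$$

If $R$ contains a nonzero element $y$, then $z\mapsto q(zy)$ is a nonconstant
entire function, so there is $x_0\in R$ with $\|q(x_0)\|\ge10$. By iteration
we obtain $x_n\in R$ with $\|q(x_n)\|\ge10\cdot2^n$ and
$\|x_{n+1}-x_n\|\le2^{-n}$. This sequence converges in $R$, contrary to the
continuity of $q$.
\end{proof}

\begin{theorem}\label{sufficient}
If $B$ has no nonzero transient ideal, then every closed subalgebra of $B$
that contains $B_P$ satisfies \textnormal{(\ref{identity})} and is semisimple.
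\end{theorem}

\begin{proof}
The supremum in (\ref{identity}) lies between $N(x,x)$ and $\|x\|^2$. Apply
Proposition~\ref{norm-prop} and Lemma~\ref{doubling}.
\end{proof}

\section{A Condition for Semisimplicity}\label{criterion-sec}

We next prove a converse to Theorem~\ref{sufficient} for crossed products. The
first step is to improve the decay in the definition of a transient ideal to
exponential decay. This will also be needed for flows in
\S\ref{wandering-sec}.

\begin{lemma}\label{decay}
Suppose that $G$ is compactly generated and that $B$ has a nonzero transient
ideal. Then there are a nonzero $e\in B_+$ and an element $t\in P$ with the
following properties:
\begin{enumerate}
\item for each compact $K\subseteq G$ there is $n\ge1$ with
$nt+K\subseteq P$;
\item $\|eye\|\le2^{-n}\|y\|$ for all $n\ge1$ and all $y\in B_{nt+P}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By approximating a positive element of norm one in the transient ideal, we
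find a positive $h\in B_c$ with $\|h\|=1$ and $N(h,h)<1/8$. Choose $t_0\in P$
with $N_{t_0}(h,h)\le1/8$, and let $K_0$ be a compact symmetric neighborhood
of $0$ that generates $G$. By (\ref{absorb}) there is $t\in t_0+P$ such that
$P$ contains both $t+K_0$ and $t+\Sp(h)+\Sp(h)$. Every compact set lies in a
sum of finitely many copies of $K_0$, so (1) holds.

For $n\ge1$ the map $y\mapsto hyh$ takes $B_{nt+P}$ into $B_{(n-1)t+P}$ and
has norm at most $1/8$ there. Thus $\|h^nyh^n\|\le8^{-n}\|y\|$ for
$y\in B_{nt+P}$. The element $e:=(h-1/2)_+$ can be written as $f_n(h)h^n$ with
$\|f_n\|_\infty\le2^n$, and (2) follows.
\end{proof}

\begin{proposition}\label{quasinilpotent}
Suppose that $G$ is compactly generated and that $A\rtimes G$ has a nonzero
transient ideal. Then there are a nonzero invariant ideal $J$ of $A$ and an
element $t\in P$ such that $J\rtimes(t+P)\subseteq\Rad(A\rtimes P)$.
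\end{proposition}

\begin{proof}
Let $B:=A\rtimes G$, and take $e$ and $t$ from Lemma~\ref{decay}. For
$\theta\in\Gamma$ let $D_\theta$ be the linear span of
$B_c\sigma_\theta(e)B_c$, and let $I_\theta$ be the ideal
$\overline{D_\theta}$. Property (2) holds for $\sigma_\theta(e)$ as well as
for $e$. Moreover, if $d,d'\in B_c$, then (1) gives $n_0$ with
$dB_{nt+P}d'\subseteq B_{(n-n_0)t+P}$ for $n>n_0$. Hence for each
$b\in D_\theta$ there is a constant $C_b$ such that
\begin{equation}\label{b-decay}
\|byb\|\le C_b2^{-n}\|y\|\qquad\text{for $n\ge1$ and $y\in B_{nt+P}$.}
\end{equation}
The closed span of the ideals $I_\theta$ is nonzero and $\sigma$-invariant, so
it equals $J\rtimes G$ for a nonzero invariant ideal $J$. Since
$J\rtimes(t+P)$ is an ideal of $A\rtimes P$, it is enough to show that each of
its elements $x$ is quasinilpotent. Note that $x^n\in B_{nt+P}$.

We claim that for every ideal $I$ of $B$ and every $\theta\in\Gamma$,
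\begin{equation}\label{spr-step}
\spr(x+I)\le\max\{\spr(x+I+I_\theta),\ \spr(x)/2\}.
\end{equation}
Let $\rho$ be larger than the right side, and choose $k$ with
$\|x^k+I+I_\theta\|<\rho^k$. Then $x^k\equiv z+b$ modulo $I$, where
$b\in D_\theta$ and $\|z\|<\rho^k$. Expand $(z+b)^n$ and group the terms
according to the first and last occurrences of $b$. Modulo $I$ this gives
$$x^{kn}\equiv z^n+\sum_{i+j=n-1}z^ibz^j+\sum_{i+l+j=n-2}z^i\,bx^{kl}b\,z^j .$$
By (\ref{b-decay}) and the inequality $\spr(x)<2\rho$, the numbers
$\rho^{-kl}\|bx^{kl}b\|$ are bounded. Therefore
$\|x^{kn}+I\|=O(n^2\rho^{kn})$, which proves (\ref{spr-step}).

Starting from $I=0$ and applying (\ref{spr-step}) repeatedly, we obtain
$$\spr(x)\le\max\{\|x+I_{\theta_1}+\dots+I_{\theta_m}\|,\ \spr(x)/2\}$$
for all $\theta_1,\dots,\theta_m\in\Gamma$. Because $x\in J\rtimes G$, the
first entry can be made arbitrarily small. Thus $\spr(x)=0$.
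\end{proof}

Theorem~\ref{sufficient} and Proposition~\ref{quasinilpotent} together give
the following criterion.

\begin{theorem}\label{criterion}
Let $G$ be compactly generated, and let $\alpha$ be an action of $G$ on a
$C^*$-algebra $A$. The following are equivalent:
\begin{enumerate}
\item $A\rtimes P$ is semisimple;
\item $A\rtimes G$ has no nonzero transient ideal;
\item $A\rtimes P$ satisfies \textnormal{(\ref{identity})}.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cone}
Let $P$ be a nonempty open convex cone in $G=\R^d$. There is a smallest
invariant ideal $T$ of $A$ for which $(A/T)\rtimes\R^d$ has no nonzero
transient ideal, and $\Rad(A\rtimes P)=T\rtimes P$.
\end{corollary}

\begin{proof}
If $J$ and $t$ are as in Proposition~\ref{quasinilpotent}, then the $n$th
power of the ideal $J\rtimes(t/n+P)$ lies in the radical, and so the ideal
itself does. The sets $t/n+P$ increase to $P$. Thus the conclusion of that
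proposition improves to $J\rtimes P\subseteq\Rad(A\rtimes P)$.

Now let $T$ be the largest invariant ideal with
$T\rtimes P\subseteq\Rad(A\rtimes P)$, that is, the closed span of all such
ideals. By Lemma~\ref{quotient} the radical of $(A/T)\rtimes P$ is
$\Rad(A\rtimes P)/(T\rtimes P)$. The first paragraph, applied to $A/T$, and
the maximality of $T$ show that $(A/T)\rtimes\R^d$ has no nonzero transient
ideal. Hence $(A/T)\rtimes P$ is semisimple and
$\Rad(A\rtimes P)=T\rtimes P$. If $T'$ is any invariant ideal for which
$(A/T')\rtimes\R^d$ has no nonzero transient ideal, then $(A/T')\rtimes P$ is
semisimple. The image of $T\rtimes P$ in it is therefore zero, and
$T\subseteq T'$.
\end{proof}

When $d\ge2$ the ideal $T$ cannot be found from the action on $\Prim A$.

\begin{example}\label{weyl}
Let $A:=\K(L^2(\R))$, $G:=\R^2$, and $P:=(0,\infty)^2$. For $z=(s,t)$ define
$(w_z\xi)(r):=e^{itr}\xi(r-s)$, and let $\alpha_z:=\Ad w_z$. We claim that
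$A\rtimes P$ is a radical algebra.

Every nondegenerate covariant representation has the form
$a\mapsto a\otimes1$, $u_z\mapsto w_z\otimes v_z$, where $v$ is a projective
representation with the same multiplier as the complex conjugate $\bar w$. By
the Stone--von Neumann theorem $v$ is a multiple of $\bar w$. Hence the
representation with $v=\bar w$ is faithful on $A\rtimes G$. The functions
$z\mapsto h(z)aw_z^*$, with $h\in C_c(P)$ and $a\in A$, span a dense subspace
of $A\rtimes P$. They are represented by the operators
$a\otimes\int h(z)\bar w_z\,dz$, and the integral is a Hilbert--Schmidt
operator by Plancherel's theorem. Thus $A\rtimes P$ is represented by compact
operators that leave each subspace $L^2(\R)\otimes L^2[r,\infty)$ invariant.
A compact operator that leaves a continuous nest invariant is quasinilpotent
\cite{Rin}, and the claim follows. (The integrals here belong to a copy of the
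Fourier binest algebra of Katavolos and Power \cite{KP}.)

For the trivial action of $\R^2$ on the same algebra $A$, the characters of
$\R^2$ give a separating family of homomorphisms from $A\rtimes P$ onto $A$,
so $A\rtimes P$ is semisimple. In both cases $\Prim A$ is a single point.
\end{example}

\section{Wandering Ideals}\label{wandering-sec}

\begin{definition}
Let $F$ be a nonempty open subsemigroup of $G$. An ideal $J$ of $A$ is
\emph{$F$-wandering} if there is $t\in F$ such that $J\cap\alpha_s(J)=0$ for
all $s\in t+F$. We use the same term for the corresponding open subset of
$\Prim A$.
\end{definition}

Our aim in this section is to show that the behavior seen in
Example~\ref{weyl} does not occur for flows, for discrete groups, or for
commutative algebras. We begin with flows.

\begin{proposition}\label{flows}
Let $G=\R$. If $A\rtimes\R$ has a nonzero transient ideal, then $A$ has a
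nonzero $P$-wandering ideal.
\end{proposition}

\begin{proof}
Put $B:=A\rtimes\R$, identify $\Gamma$ with $\R$ by
$\theta(t)=e^{i\theta t}$, and take $e$ from Lemma~\ref{decay}. Since $e\ne0$
we have $P\ne\R$. After a reflection we may therefore assume that $P$ is
contained in $(0,\infty)$, and being an open semigroup it contains a
half-line. By Lemma~\ref{decay} the function
$$\delta(s):=\sup\{\|eye\|:y\in B_{(s,\infty)},\ \|y\|\le1\}$$
decays exponentially as $s\to\infty$. Taking adjoints shows that the same
supremum is obtained with $B_{(-\infty,-s)}$ in place of $B_{(s,\infty)}$.

\smallskip
\noindent\emph{Uniform continuity:} We first show that
\begin{equation}\label{unif}
\lim_{\theta\to0}\ \sup_{\|y\|\le1}\|e(\sigma_\theta(y)-y)e\|=0 .
\end{equation}
Choose $g\in C_c^\infty(-1,1)$ whose translates $g_n:=g(\cdot-n)$, $n\in\Z$,
sum to $1$. An element $y$ of the unit ball of $B_c$ is the finite sum of the
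elements $y_n:=g_n\cdot y$. For each $n$,
$$\|\sigma_\theta(y_n)-y_n\|\le\|(e^{i\theta\,\cdot}-1)g_n\|_\Fo ,$$
and the right side tends to $0$ with $\theta$. For $|n|\ge3$ we also have
$$\|e(\sigma_\theta(y_n)-y_n)e\|\le2\|g\|_\Fo\,\delta(|n|-1).$$
The second bound is summable and neither bound depends on $y$, so
(\ref{unif}) holds.

\smallskip
\noindent\emph{Covariance:} Let $\Pi$ be a set of representatives for the
irreducible representations $\pi$ of $B$ with $\pi(e)\ne0$. Fix $\pi\in\Pi$,
acting on $\Hi$, and write $\psi_\xi:=\langle\pi(\cdot)\xi,\xi\rangle$. The
set of vectors $\xi$ for which $\|\psi_\xi\circ\sigma_\theta-\psi_\xi\|\to0$
as $\theta\to0$ is closed. It contains $\pi(e)\Hi$ by (\ref{unif}), and it is
invariant under $\pi(B)$ because
$$\psi_{\pi(b)\xi}(\sigma_\theta(y))
=(\psi_\xi\circ\sigma_\theta)\big(\sigma_{-\theta}(b)^*\,y\,
\sigma_{-\theta}(b)\big).$$
Hence it is all of $\Hi$. Pure states at distance less than $2$ give
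equivalent representations \cite{GK}, so $\pi\circ\sigma_\theta$ is equivalent
to $\pi$ for small $\theta$, and therefore for all $\theta$. Thus $\sigma$
induces a one-parameter group of automorphisms of $\Li(\Hi)$. By Kaplansky's
density theorem the vector functionals on $\Li(\Hi)$ have norm continuous
orbits, so this group is pointwise $\sigma$-weakly continuous. Every such
group is implemented by a strongly continuous one-parameter unitary group
\cite[Example~3.2.35]{BR}. So there is a self-adjoint operator $H_\pi$ with
$$\pi(\sigma_\theta(b))=e^{i\theta H_\pi}\pi(b)e^{-i\theta H_\pi}
\qquad\text{for $b\in B$ and $\theta\in\R$.}$$

For $\lambda\in\R$ let $\rho_{\pi,\lambda}$ be the representation of
$B\rtimes_\sigma\R$ given by $\pi$ and the unitary group
$e^{i\theta(H_\pi-\lambda)}$. If $\tau$ is the dual action on
$B\rtimes_\sigma\R$, then $\rho_{\pi,\lambda}\circ\tau_s=\rho_{\pi,\lambda-s}$.

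Let $I$ be the ideal of $B$ generated by $e$. Its spectrum is $\Pi$, and we
have just seen that $\sigma$ fixes each point of $\Pi$. Hence $I$ is
invariant, and $C:=I\rtimes_\sigma\R$ is an ideal of $B\rtimes_\sigma\R$. The
regular representation induced from $\pi$ is equivalent to the tensor product
of $\rho_{\pi,0}$ with the regular representation of $\R$, that is, to
$\int^\oplus\rho_{\pi,\lambda}\,d\lambda$. Since $\bigoplus_{\pi\in\Pi}\pi$ is
faithful on $I$ and $\R$ is amenable, the representations
$\rho_{\pi,\lambda}$ separate the points of $C$.

\smallskip
\noindent\emph{The wandering ideal:} The algebra $C^*(\R)=C_0(\R)$ acts
nondegenerately on $B\rtimes_\sigma\R$ by multipliers. So there is a real
$f\in C_c(\R)$ for which $k:=ef$ is a nonzero element of $C$. We have
$\rho_{\pi,\lambda}(k)=\pi(e)f(H_\pi-\lambda)$. Choose $L$ with
$\supp f\subseteq[-L,L]$, and choose $\chi\in C_c^\infty(-2L-1,2L+1)$ equal to
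$1$ on $[-2L,2L]$. We claim that
\begin{equation}\label{product}
\|\rho_{\pi,\lambda}(k)\|\,\|\rho_{\pi,\mu}(k)\|
\le\|\chi\|_\Fo\,\delta(|\lambda-\mu|-2L-1)
\end{equation}
for all $\pi\in\Pi$ and $\lambda,\mu\in\R$.

Let $S$ be a rank-one contraction on $\Hi$, and set
$S':=f(H_\pi-\lambda)Sf(H_\pi-\mu)$ and $\chi':=\chi(\cdot-\lambda+\mu)$. The
group $\Ad e^{i\theta H_\pi}$ gives an action of $\Fo(\R)$ on $\Li(\Hi)$ by
normal maps. On Hilbert--Schmidt operators, $\chi'$ acts as the function
$\chi'$ of $H_\pi\otimes1-1\otimes\overline{H}_\pi$. Hence
$\chi'\cdot S'=S'$. Choose a net $\{b_i\}$ in the unit ball of $B$ with
$\pi(b_i)\to S'$ $\sigma$-weakly. Then
$\pi(\chi'\cdot b_i)=\chi'\cdot\pi(b_i)\to S'$ as well. Each $\chi'\cdot b_i$
has norm at most $\|\chi\|_\Fo$ and Arveson spectrum in $\supp\chi'$. It
follows that $\|\pi(e)S'\pi(e)\|$ is at most the right side of
(\ref{product}). Since
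$\pi(e)S'\pi(e)=\rho_{\pi,\lambda}(k)S\rho_{\pi,\mu}(k)^*$, taking the
supremum over $S$ proves the claim.

Choose $0<\epsilon<\|k\|^2$, and let $J'\subseteq C$ be the nonzero ideal of
$B\rtimes_\sigma\R$ generated by $(k^*k-\epsilon)_+$. By (\ref{product}) there
is $s_0$, independent of $\pi$, such that one of $\rho_{\pi,\lambda}$ and
$\rho_{\pi,\mu}$ annihilates $J'$ whenever $|\lambda-\mu|\ge s_0$. Thus for
$|s|\ge s_0$ every $\rho_{\pi,\lambda}$ annihilates $J'\cap\tau_s(J')$, and so
$J'\cap\tau_s(J')=0$. Under Takai's isomorphism $J'$ becomes
$J\otimes\K(L^2(\R))$ for a nonzero ideal $J$ of $A$, and
$J\cap\alpha_s(J)=0$ for $|s|\ge s_0$. Hence $J$ is $P$-wandering.
\end{proof}

For the other two cases we use a pigeonhole argument, which does not require
$G$ to be compactly generated.

\begin{lemma}\label{pigeonhole}
Let $x$ belong to the closed span of the transient ideals of $B$, and let
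$\epsilon>0$. Then there are $n\ge1$ and $t\in P$ such that
$\|xy_1xy_2\cdots xy_n\|\le\epsilon^n$ for all $y_1,\dots,y_n$ in the unit
ball of $B_{t+P}$.
\end{lemma}

\begin{proof}
Write $x=z+b_1+\dots+b_m$, where $\|z\|\le\epsilon/2$ and each $b_i$ is in a
transient ideal, and expand the product. Put $\beta:=\sum_i\|b_i\|$. The terms
in which no $b_i$ occurs twice have total norm at most
$\sum_{j=0}^m\binom nj\beta^j(\epsilon/2)^{n-j}$. Fix $n$ so large that this
is less than $\epsilon^n/2$.

Each of the finitely many remaining terms has a factor $b_iwb_i$, where
$w=y_jc_1y_{j+1}\cdots c_ly_{j+l}$ and $c_1,\dots,c_l$ are among
$z,b_1,\dots,b_m$. If $c_1,\dots,c_l$ are replaced by fixed elements of $B_c$,
then (\ref{absorb}) shows that $w$ lies in any prescribed $B_{t_0+P}$ once $t$
is large. The replacement can be made with an arbitrarily small error,
uniformly in the $y$'s, and $N(b_i,b_i)=0$. Hence the remaining terms tend to
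zero uniformly as $t$ increases.
\end{proof}

\begin{proposition}\label{other-cases}
Suppose that $G$ is discrete or that $A$ is commutative. If $A\rtimes G$ has a
nonzero transient ideal, then $A$ has a nonzero $P$-wandering ideal.
\end{proposition}

\begin{proof}
The dual action permutes the transient ideals, so their closed span is
$J\rtimes G$ for a nonzero invariant ideal $J$. Suppose that $A$ has no
nonzero $P$-wandering ideal. Given a nonempty open set $U_0=U\subseteq\Prim A$
and $t'\in P$, we may choose $s_1,s_2,\dots\in t'+P$ successively so that the
sets $U_j:=U_{j-1}\cap s_j\cdot U_{j-1}$ are nonempty. Put $r_0:=0$ and
$r_j:=s_1+\dots+s_j$. Any $p\in U_n$ then satisfies
\begin{equation}\label{returns}
(-r_j)\cdot p\in U\qquad\text{for }0\le j\le n .
\end{equation}

Let $G$ be discrete. Choose $x\in J$ of norm one, and set
$U:=\{p:\|x+p\|>1/2\}$. Take $n$ and $t$ from Lemma~\ref{pigeonhole} with
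$\epsilon=1/2$, and take $s_j$ and $p$ as above with $t'=t$. For contractions
$a_j\in A$ and $y_j:=\alpha_{-r_{j-1}}(a_j)u_{s_j}$ we have
$$xy_1\cdots xy_n=
\alpha_{r_0}(x)a_1\alpha_{r_1}(x)a_2\cdots\alpha_{r_{n-1}}(x)a_n\,u_{r_n}.$$
In an irreducible representation of $A$ with kernel $p$, each
$\alpha_{r_j}(x)$ has norm greater than $1/2$ by (\ref{returns}). By
Kaplansky's density theorem we can choose the $a_j$ so that the product has
norm greater than $2^{-n}$. This contradicts Lemma~\ref{pigeonhole}.

Now let $A=C_0(X)$. Choose $a\in J_+$, a nonempty open set $U\subseteq X$, and
a compact neighborhood $K$ of $0$ such that $a\ge1$ on $K\cdot U$. Choose a
nonnegative $h\in C_c(G)$ with $h\ge1$ on $K-K$, and put $x:=h\otimes a$. For
$p\in X$ consider the representation of $A\rtimes G$ on $L^2(G)$ given by
$(b\xi)(r)=b(r\cdot p)\xi(r)$ for $b\in A$ and $(u_s\xi)(r)=\xi(r-s)$. Both
$x$ and $u_s$ preserve nonnegative functions, and
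$$x1_{r+K}\ge|K|\,1_{r+K}\qquad\text{whenever }r\cdot p\in U,$$
where $|K|$ is the Haar measure of $K$. Take $n$ and $t$ from
Lemma~\ref{pigeonhole} with $\epsilon<|K|^2/\|x\|$. Choose $t'\in P$ with
$t'+\supp h\subseteq t+P$, and take $s_j$ and $p$ as in (\ref{returns}). The
elements $y_j:=u_{s_j}x/\|x\|$ are in the unit ball of $A\rtimes(t+P)$, and
$$xy_1\cdots xy_n1_{-r_n+K}\ge(|K|^2/\|x\|)^n\,1_K .$$
This again contradicts Lemma~\ref{pigeonhole}.
\end{proof}

\begin{theorem}\label{semisimple}
Suppose that $G=\R$, or that $G$ is discrete, or that $A$ is commutative. The
following are equivalent:
\begin{enumerate}
\item $A\rtimes P$ is semisimple;
\item $A\rtimes P$ is semiprime;
\item $A$ has no nonzero $P$-wandering ideal;
\item $A\rtimes P$ satisfies \textnormal{(\ref{identity})}.
\end{enumerate}
\end{theorem}

\begin{proof}
A semisimple algebra is semiprime. If $J\ne0$ and $J\cap\alpha_s(J)=0$ for all
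$s\in t+P$, then the convolution formula shows that $J\rtimes(t+P)$ is a
nonzero right ideal with square zero (this is Muhly's observation
\cite[Theorem~4.2]{Muh}). Thus (2) implies (3). If (3) holds, then
$A\rtimes G$ has no nonzero transient ideal by Propositions~\ref{flows} and
\ref{other-cases}, and Theorem~\ref{sufficient} gives (4). Finally, (4)
implies (1) by Lemma~\ref{doubling}.
\end{proof}

Any two nonzero ideals of a prime algebra intersect, so we obtain the
following consequence.

\begin{corollary}
If $A$ is prime, and in particular if $A$ is simple, then $A\rtimes\R_+$ is
semisimple for every flow on $A$.
\end{corollary}

\section{The Radical of an Analytic Crossed Product}\label{radical-sec}

It was discovered in \cite{DKM} that for $\Z_+^d$ one must keep track of the
directions in which a point recurs. For a general semigroup these directions
are described by faces.

\begin{definition}
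A \emph{face} of $P$ is a nonempty subsemigroup $F\subseteq P$ such that
$r,s\in P$ and $r+s\in F$ imply $r,s\in F$. For a face $F$ we let $W_F$ be the
intersection of all invariant ideals $I$ of $A$ for which $A/I$ has no nonzero
$F$-wandering ideal. For $t\in P$ we let $W_t$ be the intersection of the
ideals $W_F$ over all faces $F$ containing $t$.
\end{definition}

An $F$-wandering ideal of $A/W_F$ has zero image in each of these quotients
$A/I$, and so it is zero. Thus the hull of $W_F$ is the largest closed
invariant subset of $\Prim A$ with no nonempty relatively open $F$-wandering
subset. For a flow and $F=(0,\infty)$ this is the Birkhoff center. Centers
play the same role in \cite{MMS} and \cite{DKM}.

Every face $F$ is open: if $t\in F$ and $v$ is small, then $t+v$ and $t-v$ lie
in $P$ and their sum lies in $F$. Hence $G_F:=F-F$ is an open subgroup, and
the face property gives $P\cap G_F=F$. Restriction of functions to $G_F$
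extends to a conditional expectation of $A\rtimes G$ onto $A\rtimes G_F$. It
maps $A\rtimes P$ onto $A\rtimes F$, and it is multiplicative on $A\rtimes P$
because $F$ is a face. Composing with the map of Lemma~\ref{quotient}, we
obtain a surjective contractive homomorphism
$$\Phi_F:A\rtimes P\to(A/W_F)\rtimes F .$$

The main result of this section is the following.

\begin{theorem}\label{radical}
Suppose that $G=\R$, or that $G$ is discrete, or that $A$ is commutative. Then
$$\Rad(A\rtimes P)=\bigcap_F\ker\Phi_F ,$$
where $F$ runs over the faces of $P$, and this is the smallest closed ideal of
$A\rtimes P$ with semiprime quotient. In particular, a function
$f\in C_c(P,A)$ is in the radical if and only if $f(t)\in W_t$ for all
$t\in P$.
\end{theorem}

The proof requires three lemmas. For these we fix a closed ideal $\mathcal N$
of $A\rtimes P$ with semiprime quotient. For $t\in P$ let $I_t$ be the largest
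invariant ideal of $A$ with $I_t\rtimes(t+P)\subseteq\mathcal N$.

\begin{lemma}\label{step}
Let $t\in P$, and let $J$ be an ideal of $A$ that is not contained in $I_t$.
Then there is $r\in2t+P$ such that $J\cap\alpha_r(J)$ is not contained in
$I_r$.
\end{lemma}

\begin{proof}
Suppose that $J\cap\alpha_r(J)\subseteq I_r$ for all $r\in2t+P$. If
$f,f'\in C_c(2t+P,J)$, then their product is $\int f(r)u_rf'\,dr$, and the
integrand lies in $I_r\rtimes(r+P)\subseteq\mathcal N$. So the square of the
right ideal $J\rtimes(2t+P)$ is contained in $\mathcal N$, and hence so is the
right ideal itself. Since the $I_r$ are invariant, the same argument applies
to every translate of $J$. It follows that $J\subseteq I_{2t}$. But the square
of the ideal $I_{2t}\rtimes(t+P)$ lies in
$I_{2t}\rtimes(2t+P)\subseteq\mathcal N$. Hence $I_{2t}\subseteq I_t$, and we
have a contradiction.
\end{proof}

The recursion in the next proof is a version of the one used by Donsig
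\cite[Lemma~1]{Don} and in \cite{DKM}. For ideals of $A$ we write
$J'\Subset J$ if $J'$ is generated by $(b-\epsilon)_+$ for some $b\in J_+$ and
$\epsilon>0$. The ideals $J'\Subset J$ generate $J$. If $J'\Subset J$ and $J$
is contained in the closure of a directed union of ideals, then $J'$ is
contained in one of them.

\begin{lemma}\label{face}
For every $t\in P$ we have $W_t\subseteq I_t$.
\end{lemma}

\begin{proof}
Suppose not, and put $t_0:=t$ and $J_0:=W_t$. By Lemma~\ref{step} we may
choose recursively
$$t_{k+1}\in2t_k+P\qquad\text{and}\qquad
J_{k+1}\Subset J_k\cap\alpha_{t_{k+1}}(J_k)$$
with $J_{k+1}\not\subseteq I_{t_{k+1}}$. The ideals $J_k$ are nonzero and
decreasing. Define
$$F:=\{r\in P:t_k-r\in P\text{ for some }k\}.$$
If $t_k-r\in P$, then the same holds for all larger $k$. If also
$t_k-r'\in P$, then $t_{k+1}-(r+r')\in P$. It follows that $F$ is a face, and
it contains every $t_k$.

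Because $J_{k+1}\Subset J_k$, Zorn's lemma gives an invariant ideal $I$ that
is maximal among the invariant ideals containing none of the $J_k$. We shall
show that $A/I$ has no nonzero $F$-wandering ideal. This will give
$J_0=W_t\subseteq W_F\subseteq I$, which is a contradiction.

Suppose then that $J\supsetneq I$ is an ideal, that $r\in F$, and that
$J\cap\alpha_s(J)\subseteq I$ for all $s\in r+F$. By maximality, the invariant
ideal generated by $J$ contains $J_m$ for all large $m$. Fix such an $m$ with
$t_m-r\in P$. There are $v_1,\dots,v_n\in G$ with
$$J_{m+1}\subseteq\alpha_{v_1}(J)+\dots+\alpha_{v_n}(J).$$
Put $M:=m+n+1$, and choose a primitive ideal $p_0$ that contains $I$ but not
$J_M$. Define $p_j:=(-t_{M-j+1})\cdot p_{j-1}$ for $1\le j\le n$. By
induction, $p_j$ contains $I$ but not $J_{M-j}$, and so none of
$p_0,\dots,p_n$ contains $J_{m+1}$. Hence there are $i<j$ and $l$ such that
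neither $p_i$ nor $p_j$ contains $\alpha_{v_l}(J)$.

Now $p_i=s\cdot p_j$, where $s$ is a nonempty sum of elements $t_k$ with
$k>m$. Thus $s\in F$ and $s-r\in P$, and the face property gives $s\in r+F$.
The primitive ideal $(-v_l)\cdot p_i$ contains neither $J$ nor $\alpha_s(J)$.
However, it contains $I$, and therefore $J\cap\alpha_s(J)$. This is impossible
since primitive ideals are prime.
\end{proof}

\begin{lemma}\label{smoothing}
Let $\mathcal R:=\bigcap_F\ker\Phi_F$. If $x\in\mathcal R$ and
$f_1,f_2\in C_c(P,A)$, then $f_1xf_2$ is in the closure of
$\mathcal R\cap C_c(P,A)$.
\end{lemma}

\begin{proof}
The crossed product acts by convolution on the Hilbert $A$-module completion
of $C_c(G,A)$ for the inner product $\langle\xi,\eta\rangle=(\xi^*\eta)(0)$.
For $f\in C_c(G,A)$ we have
$(f_1ff_2)(t)=\langle f_1^*,ff_2u_t^*\rangle$, and hence
$$\sup_t\|(f_1ff_2)(t)\|\le\|f_1\|_{L^2}\,\|f\|_{A\rtimes G}\,\|f_2\|_{L^2}.$$
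Choose $x_n\in C_c(P,A)$ converging to $x$, and let $g\in\Fo(G)$ have compact
support. The functions $g\cdot(f_1x_nf_2)$ converge uniformly. They are
supported in the compact set
$\supp g\cap(\supp f_1+\overline P+\supp f_2)$, which lies in $P$ because $P$
is an open semigroup. Thus $g\cdot(f_1xf_2)\in C_c(P,A)$. This element is in
$\mathcal R$, since $\mathcal R$ is a closed $\sigma$-invariant ideal, and
$f_1xf_2$ is a limit of such elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{radical}]
For each face $F$, the action of $G_F$ on $A/W_F$ satisfies the hypothesis of
Theorem~\ref{semisimple}; note that $G_F=\R$ if $G=\R$. So $(A/W_F)\rtimes F$
is semisimple. Since $\Phi_F$ is surjective, we conclude that
$\Rad(A\rtimes P)\subseteq\mathcal R$.

We next show that $\mathcal R\subseteq\mathcal N$. Given $t\in P$, choose an
open neighborhood $S_t\subseteq P$ of $t$ with $S_t+S_t\subseteq t+P$. The
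square of the ideal $W_t\rtimes(S_t\cup(S_t+P))$ lies in $W_t\rtimes(t+P)$,
which is contained in $\mathcal N$ by Lemma~\ref{face}. Hence
$W_t\rtimes S_t\subseteq\mathcal N$. By the definition of $\Phi_F$, a function
$f\in C_c(P,A)$ lies in $\mathcal R$ exactly when $f(t)\in W_t$ for all $t$.
Using a partition of unity, we may approximate such a function in $L^1(G,A)$
by sums $\sum_ih_i\otimes f(t_i)$ with $h_i\in C_c(S_{t_i})$. Thus
$\mathcal R\cap C_c(P,A)\subseteq\mathcal N$. Lemma~\ref{smoothing} now gives
$\mathcal R^3\subseteq\mathcal N$, and so $\mathcal R\subseteq\mathcal N$.

The radical is one of the possible choices for $\mathcal N$, and all the
assertions follow.
\end{proof}

In the separable case the ideals $W_F$ are determined by recurrent points. We
say that $p\in\Prim A$ is \emph{$F$-recurrent} if $p$ lies in the closure of
$(t+F)\cdot p$ for every $t\in F$. The proof below is the usual category
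argument of topological dynamics, and it does not need the Hausdorff property.

\begin{proposition}\label{recurrent}
If $A$ is separable and $G$ is second countable, then $W_F$ is the
intersection of the $F$-recurrent primitive ideals. (The empty intersection
is $A$.)
\end{proposition}

\begin{proof}
Let $Y:=\Prim(A/W_F)$. The set of $F$-recurrent points is invariant, and its
closure has no nonempty relatively open $F$-wandering subset. So this closure
is contained in $Y$.

Conversely, $Y$ is a Baire space \cite[Chapter~4]{Ped} with a countable base
$\{U_m\}$. Let $\{t_n\}$ be dense in $F$, so that each set $t+F$ with $t\in F$
contains some $t_n+F$. The set
$$D_{m,n}:=\{p\in U_m:s\cdot p\notin U_m\text{ for all }s\in t_n+F\}$$
is closed in $U_m$. Its interior in $Y$ is $F$-wandering, and hence empty.
Thus $D_{m,n}$ is nowhere dense in $Y$. The points of $Y$ outside all the
$D_{m,n}$ are therefore dense in $Y$, and they are $F$-recurrent.
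\end{proof}

If $G$ is connected, then $G_F=G$ for every face, so the only face is $P$. By
Lemma~\ref{quotient} we then have $\ker\Phi_P=W_P\rtimes P$.
Theorem~\ref{radical} and Proposition~\ref{recurrent} give the next two
corollaries.

\begin{corollary}\label{flow-radical}
Let $\alpha$ be a flow on a $C^*$-algebra $A$, and let $W$ be the smallest
invariant ideal for which $A/W$ has no nonzero wandering ideal. Then
$$\Rad(A\rtimes\R_+)=W\rtimes\R_+ .$$
If $A$ is separable, then $W$ is the intersection of the primitive ideals $p$
such that $\alpha_{t_n}(p)\to p$ for some sequence $t_n\to\infty$. In this
case $A\rtimes\R_+$ is semisimple if and only if these ideals are dense in
$\Prim A$, and it is radical if and only if there are none.
\end{corollary}

\begin{corollary}
Let $\R^d$ act on a second countable locally compact Hausdorff space $X$, and
let $P$ be a nonempty open convex cone. If $Z$ is the closure of the set of
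$P$-recurrent points, then
$\Rad(C_0(X)\rtimes P)=C_0(X\setminus Z)\rtimes P$.
\end{corollary}

For a discrete group, an element of the crossed product is determined by its
Fourier coefficients, and Theorem~\ref{radical} takes the following form.

\begin{corollary}
Let $G$ be a discrete abelian group acting on a $C^*$-algebra $A$, and let $P$
be any subsemigroup with $P-P=G$. An element of $A\rtimes P$ with Fourier
series $\sum_{t\in P}a_tu_t$ lies in the radical if and only if $a_t\in W_t$
for all $t\in P$. If $A$ is separable and $G$ is countable, this says that
$a_t$ belongs to every primitive ideal that is $F$-recurrent for some face $F$
containing $t$.
\end{corollary}

\end{document}
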